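\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Strictly wide Young diagrams with long rows\\ are Latin in every matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each row of a Young diagram is filled with an independent set of a matroid. The Wide Partition Conjecture of Chow and Taylor, a generalization of Rota's basis conjecture, says that if the diagram is \emph{wide} then the entries can be permuted within the rows so that all columns become independent. We prove this, for all matroids, whenever the inequalities defining wideness hold with a factor $1-\eps$ to spare and all rows have length at least $K\eps^{-30}$, where $K$ is an absolute constant. It follows that the conjecture holds asymptotically for every wide diagram and every matroid.
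\end{abstract}

\section{Introduction}

Throughout, $Y$ is a Young diagram with $m$ rows, of lengths $a_1\ge\dots\ge a_m\ge1$, and $|Y|=\sum_i a_i$ is its number of squares. We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. A \emph{sub-diagram} of $Y$ is obtained by deleting some of its rows.

\begin{definition}
$Y$ is \emph{wide} if, in every sub-diagram and for every $p$, the first $p$ rows contain at least as many squares as the first $p$ columns.
\end{definition}

\begin{definition}
$Y$ is \emph{matroidally Latin} if the following holds for every matroid and all independent sets $I_1,\dots,I_m$ with $|I_i|=a_i$. The elements of $I_i$ can be written in row $i$, one in each square, so that the entries of each column are distinct and form an independent set.
\end{definition}

If this is required only for the sets $I_i=[a_i]$ in a free matroid, $Y$ is called \emph{Latin}. Reiner observed that Latin diagrams are wide (see~\cite{chow}). In the other direction, Chow and Taylor proposed the Wide Partition Conjecture (WPC).

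\begin{conjecture}[\cite{chow}]\label{conj:wpc}
Every wide Young diagram is matroidally Latin.
\end{conjecture}

Work on the conjecture has followed two separate lines. In the first, the matroid is free and the shape is arbitrary. Chow, Fan, Goemans and Vondr\'ak~\cite{chow} showed that wide diagrams with two distinct row lengths are Latin, and Allsop, Kotlar and Wanless~\cite{akw} extended this to three; see also~\cite{ct,daugherty}. Aharoni, Berger, Guo and Kotlar~\cite{abgk} expressed the free case as a hypergraph matching problem and proved the dual covering statement for all wide diagrams.

In the second line, the matroid is arbitrary and the shape is an $n\times n$ square. This is Rota's basis conjecture~\cite{rota}. Buci\'c, Kwan, Pokrovskiy and Sudakov~\cite{bkps} showed that $(1/2-o(1))n$ columns can be filled, and Pokrovskiy~\cite{pokrovskiy} that $(1-o(1))n^2$ squares can be filled. Montgomery and Sauermann~\cite{ms} proved that $(1-o(1))n$ columns can be filled, and that all elements fit into $(1+o(1))n$ columns; see~\cite{arndt} for algorithms.

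Here both the shape and the matroid are arbitrary. We know of no earlier result in this generality, even an asymptotic one.

\subsection{A re-formulation in terms of load}

For positive reals $p,q,a$ let
\[
t_{p,q}(a)=\bigl(\min(a,p)+\min(a,q)-a\bigr)_+ .
\]
For integers, this is the number of pairs $(j,k)\in[p]\times[q]$ with $j+k=a+1$. It is also the amount that a row of length $a$ saves in the rectangular $2$-covers of~\cite{abgk}.

\begin{definition}
The \emph{load} of $Y$ is $\displaystyle\rho(Y)=\sup_{p,q>0}\frac1{pq}\sum_{i=1}^m t_{p,q}(a_i)$.
\end{definition}

A diagram is wide if and only if its load is at most $1$ (Lemma~\ref{lem:wide}). We call it \emph{strictly wide} if its load is less than $1$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every $0<\eps<1$, every Young diagram with $\rho(Y)\le1-\eps$ and $a_m\ge K\eps^{-30}$ is matroidally Latin.
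\end{theorem}

The conclusion is exactly that of the WPC: every square is filled and every element is used. There is no restriction on the number of rows, on the number of distinct lengths, or on $a_1/a_m$. The threshold $1$ for the load is optimal, by Reiner's observation. We have not tried to optimize the exponent.

Every wide diagram is close to a diagram covered by the theorem. So the WPC holds asymptotically, in each of the following three senses. Here $K'$ is another absolute constant.

\begin{corollary}\label{cor:main}
Let $Y$ be a wide Young diagram.
\begin{enumerate}[(1)]
\item $Y$ has a matroidally Latin sub-diagram with at least $|Y|-K'|Y|^{60/61}$ squares.
\item For $0<\eps<1$ and every integer $k\ge K'\eps^{-30}$, the diagram with row lengths $\lfloor(1+\eps)(a_i+k)\rfloor$ is matroidally Latin.
\item If each square of $Y$ is replaced by a rectangle with $u$ rows and $v$ columns, where $1\le u\le v-K'v^{29/30}$, then the resulting diagram is matroidally Latin.
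\end{enumerate}
\end{corollary}

We do not prove Conjecture~\ref{conj:wpc} itself. Squares have load exactly $1$, so Rota's basis conjecture is not covered.

The proof has three parts. In Section~\ref{sec:frac} we construct a fractional filling by matrix scaling. In Section~\ref{sec:round} we prove a rounding theorem. It rests on an exchange lemma that lets a column receive many elements while harming its later candidates evenly. In Section~\ref{sec:main} the two are combined, one scale of columns at a time. Section~\ref{sec:questions} contains the proof of Corollary~\ref{cor:main} and two questions.

\section{Preliminaries}\label{sec:prelim}

Note that
\begin{equation}\label{eq:t}
t_{p,q}(a)=\min(a,\,p,\,p+q-a)_+\qquad\text{for }p\le q .
\end{equation}

\begin{lemma}\label{lem:wide}
$Y$ is wide if and only if $\rho(Y)\le1$.
\end{lemma}
\begin{proof}
Consider the sub-diagram formed by a set $Z$ of rows. Its first $p$ columns contain $\sum_{i\in Z}\min(a_i,p)$ squares. Its first $p$ rows contain $\min_q\bigl(pq+\sum_{i\in Z}(a_i-q)_+\bigr)$ squares, the minimum being over integers $q\ge0$. So $Y$ is wide if and only if
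\[
\sum_{i\in Z}\bigl(\min(a_i,p)+\min(a_i,q)-a_i\bigr)\le pq
\]
for all $Z$ and all integers $p,q\ge0$. On each unit square of the $(p,q)$-plane both sides are affine in each variable, so the inequality extends to real $p,q\ge0$. Now maximize over $Z$.
\end{proof}

In the next lemma the row lengths may be any positive reals.

\begin{lemma}\label{lem:load}
\begin{enumerate}[(1)]
\item At most $\rho(Y)x$ rows have length at most $x$.
\item Multiplying all lengths by $c$ divides the load by $c$.
\item Replacing each $a_i$ by some $a_i'\in[(1-\theta)a_i,a_i]$, where $\theta\le1/3$, multiplies the load by at most $1+3\theta$.
\item Let $R$ be a set of consecutive rows, all of length at least $x$, and let $R'$ consist of its members in one residue class modulo $B$. Then
\[
\Bigl|\sum_{i\in R'}t_{p,q}(a_i)-\frac1B\sum_{i\in R}t_{p,q}(a_i)\Bigr|\le\frac{2pq}{x}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
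For (1), take $q=x$ and $p$ small. Part (2) holds because $t_{cp,cq}(ca)=c\,t_{p,q}(a)$. For the rest assume $p\le q$. If $t_{p,q}(a_i')>0$ then $a_i'<2q$, so $a_i-a_i'\le3\theta q$, and~\eqref{eq:t} gives $t_{p,q}(a_i')\le t_{p,(1+3\theta)q}(a_i)$. This proves (3). In (4), each set $\{i\in R:t_{p,q}(a_i)>u\}$ is an interval, so integrating over $u$ bounds the left-hand side by $\max_{i\in R}t_{p,q}(a_i)$. This maximum is at most $p$, and it is $0$ unless $2q>x$.
\end{proof}

\begin{notation}
For a matroid $M$ with rank function $r$, let $P=P(M)$ be the convex hull of the indicator vectors $\one_I$ of its independent sets. Vectors defined on part of the ground set are extended by zeros.
\end{notation}

By a theorem of Edmonds, $P$ consists of the vectors $z\ge0$ with $z(F)\le r(F)$ for all flats $F$. For this, and for the greedy algorithm and the matroid union theorem, see~\cite{schrijver}. We also use the following standard consequence of the max-flow min-cut theorem. A bipartite graph with $n$ vertices on each side has a $d$-regular spanning subgraph if and only if
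\begin{equation}\label{eq:ore}
e(X,Z)\ge d\,(|X|+|Z|-n)
\end{equation}
for all subsets $X,Z$ of the two sides, where $e(X,Z)$ counts the edges between them.

A random set $R$ is \emph{negatively correlated} if, for every set $X$,
\[
\Pr(X\subseteq R)\le\prod_{e\in X}\Pr(e\in R)\quad\text{and}\quad
\Pr(X\cap R=\emptyset)\le\prod_{e\in X}\Pr(e\notin R).
\]
A uniformly random subset of given size has this property. So does a union of independently chosen negatively correlated subsets of disjoint sets. The Chernoff bounds hold for such sets~\cite{ps,gkps}: if $V=\sum_{e\in R}w_e$ with $w_e\in[0,1]$, and $0<\gamma\le1$, $\mu\ge\E V$, then
\begin{equation}\label{eq:chernoff}
\Pr(V>\E V+\gamma\mu)\le e^{-\gamma^2\mu/3},\qquad
\Pr\bigl(V<(1-\gamma)\E V\bigr)\le e^{-\gamma^2\E V/2}.
\end{equation}

\begin{theorem}[Chekuri, Vondr\'ak and Zenklusen~\cite{cvz}]\label{thm:cvz}
For every $z\in P(M)$ there is a negatively correlated random independent set $W$ with $\E\one_W=z$.
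\end{theorem}

\begin{theorem}[Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{gkps}]\label{thm:gkps}
Let the edges of a bipartite graph have weights in $[0,1]$, with an integer sum at every vertex. There is a random subgraph in which each edge appears with probability equal to its weight, each degree equals the corresponding sum, and the set of edges at any one vertex is negatively correlated.
\end{theorem}

The last lemma of this section is a sampling estimate in the spirit of Karger~\cite{karger}.

\begin{lemma}\label{lem:sample}
Let $M$ have at most $N$ elements, $N\ge2$, and let $R$ be a negatively correlated random set of elements. Let $z=\sum_{e\in R}w_e\one_{\{e\}}$, with fixed weights $w_e\in[0,1/\Delta]$. Suppose that $\E z\in\alpha P$, that $\alpha,\gamma\in(0,1]$, and that $\gamma^2\Delta\ge12\log N$. Then
\[
\Pr\bigl(z\notin(\alpha+\gamma)P\bigr)\le2e^{-\gamma^2\Delta/4}.
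\]
\end{lemma}
\begin{proof}
Almost surely $z$ vanishes on loops. There are at most $N^k$ flats of rank $k\ge1$. For each such flat $F$, applying~\eqref{eq:chernoff} to $\Delta z(F)$ with $\mu=\Delta k$ gives $\Pr(z(F)>(\alpha+\gamma)k)\le e^{-\gamma^2\Delta k/3}$. Sum over all flats.
\end{proof}

\section{Wideness implies a fractional filling}\label{sec:frac}

We shall need fractional fillings of diagrams whose rows carry weights.

\begin{lemma}\label{lem:frac}
Let $w_1,\dots,w_m\ge0$ and $\alpha>0$ satisfy $\sum_iw_it_{p,q}(a_i)\le\alpha pq$ for all $p,q$. Let $I_1,\dots,I_m$ be disjoint independent sets with $|I_i|=a_i$. Then there are doubly stochastic matrices $y_i$, indexed by $I_i\times[a_i]$, such that
\[
\sum_{i:\,a_i\ge j}w_i\,y_i(\cdot,j)\in\alpha P\qquad\text{for every column }j .
\]
\end{lemma}

We may assume that $\alpha=1$ and that all $w_i$ are positive. Let $n=a_1$. We first solve the problem with symbols in place of matroid elements.

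\begin{claim}\label{cl:free}
There are doubly stochastic matrices $(x_{ijk})_{j,k\in[a_i]}$, one for each $i$, such that $\sum_iw_ix_{ijk}\le1$ for all $j,k\in[n]$. Here $x_{ijk}=0$ if $\max(j,k)>a_i$.
\end{claim}
\begin{proof}
We run iterative proportional fitting~\cite{ds}, and control it by the composition rule of total positivity~\cite{karlin}. Put $x_{ijk}=A_{ij}B_{ik}C_{jk}$, where $A,B$ are $m\times n$ matrices and $C$ is $n\times n$. Initially $A$ and $B$ equal the $0/1$ matrix of $Y$, and all entries of $C$ are $1$. Repeat the following three updates cyclically:
\[
A_{ij}:=\frac1{\sum_kB_{ik}C_{jk}}\ \ (j\le a_i),\qquad
B_{ik}:=\frac1{\sum_jA_{ij}C_{jk}}\ \ (k\le a_i),\qquad
C_{jk}:=\frac1{1+\sum_iw_iA_{ij}B_{ik}} .
\]
The entries of $A$ and $B$ outside $Y$ stay $0$. We assert that at all times:
\begin{enumerate}[(a)]
\item all $2\times2$ minors of $A$, $B$ and $C$ are non-positive;
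\item the rows of $A$ and $B$ are non-increasing, $C$ is non-decreasing in each index, and $0<C_{jk}\le1$.
\end{enumerate}
This is true initially. Given (a) and (b), the matrix $BC^{\mathsf T}$ is positive and has non-decreasing rows, and by the Cauchy--Binet formula its $2\times2$ minors are non-negative. Its entrywise reciprocal therefore has non-increasing rows and non-positive $2\times2$ minors. Entrywise multiplication by the matrix of $Y$ preserves both properties. This deals with the update of $A$, and that of $B$ is symmetric.

For the update of $C$, add to $A$ and $B$ a top row of ones, of weight $1$. By (b), their $2\times2$ minors remain non-positive. By Cauchy--Binet, the matrix $(1+\sum_iw_iA_{ij}B_{ik})_{j,k}$ has non-negative $2\times2$ minors. It is also non-increasing in each index, so the new $C$ satisfies (a) and (b).

Let $\omega_{jk}=-\log C_{jk}$, with $\omega_{jk}=0$ if $j$ or $k$ is $n+1$. By (a) and (b), the numbers
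\[
c_{pq}=\omega_{p,q}-\omega_{p+1,q}-\omega_{p,q+1}+\omega_{p+1,q+1}\qquad(p,q\in[n])
\]
are non-negative, and $\omega=\sum_{p,q}c_{pq}\one_{[p]\times[q]}$. The hypothesis of the lemma now gives
\begin{equation}\label{eq:antidiag}
\sum_iw_i\sum_{j+k=a_i+1}\omega_{jk}=\sum_{p,q}c_{pq}\sum_iw_it_{p,q}(a_i)\le\sum_{p,q}c_{pq}\,pq=\sum_{j,k}\omega_{jk}.
\end{equation}
Consider the potential
\[
\Phi=\sum_iw_i\Bigl(\sum_{j\le a_i}\log A_{ij}+\sum_{k\le a_i}\log B_{ik}-\sum_{j,k}x_{ijk}\Bigr)+\sum_{j,k}(\log C_{jk}-C_{jk}).
\]
We have $\log A_{ij}+\log B_{ik}=\log x_{ijk}+\omega_{jk}\le x_{ijk}+\omega_{jk}$. Summing this over $j+k=a_i+1$ and using~\eqref{eq:antidiag}, we get $\Phi\le0$ at all times.

An update divides an entry $A_{ij}$, $B_{ik}$ or $C_{jk}$ by a number $u$, equal respectively to
\begin{equation}\label{eq:ratios}
\sum_kx_{ijk},\qquad\sum_jx_{ijk},\qquad C_{jk}+\sum_iw_ix_{ijk}.
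\end{equation}
This increases $\Phi$ by $w_i(u-1-\log u)\ge0$ in the first two cases, and by $u-1-\log u$ in the third. As $\Phi$ is bounded above, the divisors $u$ tend to $1$. Hence consecutive arrays differ by factors tending to $1$, and all the quantities~\eqref{eq:ratios} tend to $1$. In particular the arrays $x$ are bounded, and any limit point is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Suppose that there are no such matrices. Since $P$ is closed downwards in the non-negative orthant, separation gives non-negative functions $g_1,\dots,g_n$ on the ground set such that
\begin{equation}\label{eq:sep}
\sum_iw_i\min_{y_i}\sum_{e,j}y_i(e,j)g_j(e)>\sum_j\max_{z\in P}\langle g_j,z\rangle .
\end{equation}
By duality for the assignment problem, the $i$th minimum equals $\sum_{e\in I_i}u(e)+\sum_{j\le a_i}v_i(j)$ for some numbers satisfying $u(e)+v_i(j)\le g_j(e)$. Order $I_i$ as $e_{i1},e_{i2},\dots$ so that $u$ is non-increasing.

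Let $g_{j1}\ge g_{j2}\ge\cdots$ be the weights of the elements of a basis of maximum $g_j$-weight. For $j,k\le a_i$, the $k$ independent elements $e_{i1},\dots,e_{ik}$ all have $g_j$-weight at least $u(e_{ik})+v_i(j)$. By the greedy algorithm, $g_{jk}\ge u(e_{ik})+v_i(j)$. With $x$ as in Claim~\ref{cl:free}, the left-hand side of~\eqref{eq:sep} is therefore
\[
\sum_iw_i\sum_{j,k\le a_i}x_{ijk}\bigl(u(e_{ik})+v_i(j)\bigr)\le\sum_{j,k\le n}g_{jk}\le\sum_j\max_{z\in P}\langle g_j,z\rangle ,
\]
a contradiction.
\end{proof}

\section{A rounding theorem}\label{sec:round}

\begin{definition}
A \emph{piece} is a pair $(I,J)$, where $I$ is an independent set, $J$ is a set of columns, and $|I|=|J|$. To \emph{place} the piece is to assign the elements of $I$ bijectively to the columns in $J$.
\end{definition}

\begin{theorem}\label{thm:round}
The following holds for every sufficiently large integer $h$. Let $M$ be a matroid with at most $N=\exp(h^{1/3})$ elements. Consider a family of pieces $(I,J)$ whose sets $I$ are pairwise disjoint and have size at least $h^{14}$. Suppose that the family is divided into batches $\mathcal B_1,\dots,\mathcal B_{h^4}$ such that, for every $b$ and every column $j$,
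\begin{equation}\label{eq:batch}
h^4\sum_{(I,J)\in\mathcal B_b:\ j\in J}\frac{\one_I}{|I|}\in\Bigl(1-\frac1h\Bigr)P .
\end{equation}
Then all pieces can be placed so that every column receives an independent set.
\end{theorem}

Here is the plan. Each column gets, for each batch, an independent set of candidates, with slightly more than $h^4$ candidates from each relevant piece on average. We place the batches in order. When a column receives an element, it discards at most one candidate of each later batch, so that the surviving candidates remain usable. Exchange maps are used in a similar way in contention resolution~\cite{aw}, and a related construction by successive perfect matchings appears in~\cite{zhang}.

The difficulty is that a column may receive very many elements from one batch. If each is chosen among $d$ options, we need a later candidate to be discarded with probability only about $1/d$ during the \emph{whole} batch.

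\subsection{An exchange lemma}

In the next lemma, $D$ will be the current set of options, $U$ the rest of the current batch, and $Q$ a set of later candidates.

\begin{lemma}\label{lem:exchange}
Let $C,D,U,Q$ be disjoint sets such that $C\cup D\cup U$ and $C\cup Q$ are independent. Then there are $Q_1\subseteq Q$ and two families $(\phi(x))_{x\in D}$ and $(\psi(x))_{x\in D}$, each consisting of pairwise disjoint subsets of $Q_1$ of size at most $1$, such that for every $x\in D$ both
\[
C\cup\{x\}\cup\bigl(Q\setminus\phi(x)\bigr)\qquad\text{and}\qquad C\cup\{x\}\cup U\cup\bigl(Q_1\setminus\psi(x)\bigr)
\]
are independent.
\end{lemma}
\begin{proof}
We combine the multiple exchange of Greene and Woodall~\cite{greene,woodall} with the exchange map of Brualdi~\cite{brualdi}. Contract $C$. For $X\subseteq Q$, submodularity gives
\[
r(X\cup U)+r(X\cup D)\ge r(X\cup U\cup D)+r(X)\ge|U|+|D|+|X|,
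\]
that is, $r_{M/U}(X)+r_{M/D}(X)\ge|X|$. By the matroid union theorem there is a partition $Q=Q_1\cup Q_2$ with $Q_1\cup U$ and $Q_2\cup D$ independent. Thus each of $D$ and $Q_1$ is independent both in $M/Q_2$ and in $M/U$.

Work in either of these two matroids. To each $x\in D$ outside the span of $Q_1$ assign the empty set. For the other $x\in D$, consider the part of the fundamental circuit of $x$ that lies in $Q_1$. These sets satisfy Hall's condition, because $D$ is independent. Assign distinct representatives to them, as singletons. In $M/Q_2$ this gives $\phi$, and in $M/U$ it gives $\psi$.
\end{proof}

\subsection{Tiles and candidates}

We now begin the proof of Theorem~\ref{thm:round}. All asymptotic statements refer to $h\to\infty$. At most $N$ columns occur in the pieces, and we ignore the others. First we cut each piece into smaller pieces $\tau=(I_\tau,J_\tau)$, called \emph{tiles}, by partitioning both $I$ and $J$. A tile belongs to the batch of its piece. Put
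\[
n_\tau=|I_\tau|=|J_\tau|,\qquad L=h^4+h^3/2,\qquad\gamma=1/(20h).
\]

\begin{claim}\label{cl:tiles}
The tiles can be chosen so that $h^7\le n_\tau\le2h^7$, any two tiles share at most $\sqrt h$ columns, and for all $j$ and $b$,
\[
z_{j,b}:=\sum_{\tau\text{ in batch }b:\ j\in J_\tau}\frac L{n_\tau}\one_{I_\tau}\in P .
\]
\end{claim}
\begin{proof}
For each piece, write its size as a sum of integers in $[h^7,2h^7]$. Partition $I$ and $J$ uniformly at random into parts of these sizes, all choices being independent. Let $\kappa=\lceil\sqrt h\rceil$. Two given tiles of different pieces share at least $\kappa$ columns with probability at most
\[
\binom{2h^7}{\kappa}(2h^{-7})^\kappa\le\frac{4^\kappa}{\kappa!}=o(N^{-2}).
\]
So we can fix partitions of the sets $J$ that satisfy the second requirement.

Now $z_{j,b}$ is a weighted indicator vector of a negatively correlated set, with weights at most $2h^{-3}$. By~\eqref{eq:batch} its expectation lies in $(1-\frac1{2h})P$. By Lemma~\ref{lem:sample}, $\Pr(z_{j,b}\notin P)\le2e^{-h/32}$. There are at most $h^4N$ pairs $(j,b)$, so the claim follows.
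\end{proof}

Fix such tiles. Apply Theorem~\ref{thm:cvz} to each $z_{j,b}$, independently, to obtain independent sets $W_{j,b}$. For a tile $\tau$ of batch $b$, let $G_\tau$ be the bipartite graph joining $e\in I_\tau$ to $j\in J_\tau$ when $e\in W_{j,b}$.

A \emph{test} in $\tau$ is a pair $X\subseteq I_\tau$, $Z\subseteq J_\tau$ with $|X|+|Z|>n_\tau$. Its \emph{order} is $s=\min(|X|,|Z|)\ge1$. The larger of the two sets misses fewer than $s$ vertices of its side. Hence all tiles together have at most $2N(2h^7+1)^{2s}\le Nh^{15s}$ tests of order $s$. Every test satisfies
\begin{equation}\label{eq:test}
\frac{|X||Z|}{n_\tau}\ge\max\Bigl(\frac s2,\ |X|+|Z|-n_\tau\Bigr).
\end{equation}
The edge set of $G_\tau$ is negatively correlated, and each edge appears with probability $L/n_\tau$. By~\eqref{eq:chernoff}, the inequality
\begin{equation}\label{eq:lists}
e_{G_\tau}(X,Z)\ge(1-\gamma)L\,\frac{|X||Z|}{n_\tau}
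\end{equation}
fails for a given test of order $s$ with probability at most $\exp(-h^2s/1600)$. By a union bound, we can fix the sets $W_{j,b}$ so that~\eqref{eq:lists} holds for all tests.

\subsection{The process}

Let $d_b=h^4+\lfloor h^3/4\rfloor-b$ for $b\in[h^4]$. We handle the batches in order, and the tiles of each batch one at a time. During batch $b$, each column $j$ has the following data:
\begin{itemize}
\item the set $C_j$ of elements that it has received, initially empty;
\item for each $c\ge b$, a set $A_{j,c}\subseteq W_{j,c}$ of \emph{live} candidates, initially all of $W_{j,c}$;
\item the set $U_j$ of those elements of $A_{j,b}$ whose tiles have not yet been placed;
\item for each $c>b$, a set $T_{j,c}\subseteq A_{j,c}$ of \emph{protected} candidates, which is reset to $\emptyset$ at the start of every batch.
\end{itemize}
We maintain the following property:
\begin{equation}\label{eq:inv}
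C_j\cup U_j,\qquad C_j\cup A_{j,c},\qquad C_j\cup U_j\cup T_{j,c}\qquad(c>b)\qquad\text{are all independent.}
\end{equation}
It holds initially, and it is clearly preserved on passing from one batch to the next.

An edge $ej$ of a tile of batch $c$ is called live or protected if $e$ is in $A_{j,c}$ or $T_{j,c}$, respectively. At the start of batch $b$, choose for each of its tiles $\tau$ a $d_b$-regular spanning subgraph of $G_\tau$ consisting of live edges. If this is impossible, the process \emph{halts}.

To place $\tau$, split its regular subgraph into $d_b$ perfect matchings, by K\H{o}nig's theorem, and use one of them chosen uniformly at random. Each column $j\in J_\tau$ thus receives an element $x_j$ that is uniformly distributed on its neighborhood $D_j$ in this subgraph.

Before making the random choice, apply Lemma~\ref{lem:exchange}, for each $j\in J_\tau$ and each $c>b$, with
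\[
C=C_j\cup T_{j,c},\qquad D=D_j,\qquad U=U_j\setminus I_\tau,\qquad Q=A_{j,c}\setminus T_{j,c}.
\]
Its hypotheses hold by~\eqref{eq:inv}. Call the edges $ej$ with $e\in Q_1$ \emph{exposed} in this step. After the choice, add $x_j$ to $C_j$, delete $\phi(x_j)$ from $A_{j,c}$, and add $Q_1\setminus(\phi(x_j)\cup\psi(x_j))$ to $T_{j,c}$. The first set in~\eqref{eq:inv} only shrinks, and the other two remain independent by the lemma.

\subsection{Proof of Theorem~\ref{thm:round}}

It remains to show that with positive probability the process does not halt. Put
\[
\beta=h^{-11/10},\qquad\eta_b=\frac{1+2\beta}{d_b},\qquad p_c=\prod_{b<c}(1-\eta_b),\qquad\lambda=\frac\beta{2\sqrt h}.
\]
Since $d_b\ge h^3/5$, we have $1-\eta_b\ge e^{-(1+3\beta)/d_b}\ge(1-1/d_b)^{1+3\beta}$. Also $\prod_{b<c}(1-1/d_b)=d_c/d_1\ge1/(5h)$, and $\beta\log h=o(\gamma)$. Hence
\begin{equation}\label{eq:pc}
p_c\ge(5h)^{-3\beta}\,\frac{d_c}{d_1}\ge(1-\gamma)\frac{d_c}{d_1}\ge\frac1{6h}.
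\end{equation}

Fix a test $(X,Z)$ of order $s$ in a tile $\sigma$ of batch $c$, and let $S$ be the set of edges of $G_\sigma$ between $X$ and $Z$. During a batch $b<c$, give an edge of $S$ the value
\[
\begin{cases}
p_c/p_{b+1}&\text{if it is protected,}\\
p_c/p_b&\text{if it is live and not protected,}\\
0&\text{otherwise.}
\end{cases}
\]
At the start of batch $c$, give live edges the value $1$ and the others $0$. Let $F$ be the total value of $S$. We stop following $F$ at the start of batch $c$, or when the process halts. Its initial value is $F_0=p_c|S|$. By~\eqref{eq:test}, \eqref{eq:lists} and~\eqref{eq:pc}, $F_0\ge h^3s/12$.

\begin{claim}
$e^{-\lambda F}$ is a supermartingale.
\end{claim}
\begin{proof}
Passing to a new batch does not decrease any value. Consider the placement of a tile $\tau$ of batch $b<c$, and condition on everything that precedes the random choice. Write $d=d_b$, $\eta=\eta_b$ and $v=p_c/p_{b+1}\le1$.

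Suppose that $k$ edges of $S$ are exposed. Each has value $v(1-\eta)$. Let $V_1$ of them be deleted and $V_2$ of them remain live and unprotected; the rest become protected. Then $F$ changes by
\[
v\eta(k-V_1-V_2)-v(1-\eta)V_1=v(\eta k-V),\qquad\text{where }V=V_1+\eta V_2 .
\]
For an exposed edge $ej$, each of the events $e\in\phi(x_j)$ and $e\in\psi(x_j)$ has probability at most $1/d$. So $\E V\le(1+\eta)k/d$. Each column contributes at most $1$ to each of $V_1$ and $V_2$, and only columns of $J_\sigma\cap J_\tau$ contribute. So $V\le2\sqrt h$, and $0\le\lambda vV\le\beta$.

We have $e^u\le1+(1+\beta)u$ for $u\in[0,\beta]$, and $(1+\beta)(1+\eta)\le1+2\beta$. Therefore
\[
\E e^{\lambda vV}\le1+(1+\beta)(1+\eta)\frac{\lambda vk}d\le e^{\lambda v\eta k},
\]
as required.
\end{proof}

By Markov's inequality, the probability that the final value of $F$ is less than $(1-\gamma)F_0$ is at most
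\[
e^{-\lambda\gamma F_0}\le\exp(-h^{2/5}s/480).
\]
Since $\sum_{s\ge1}Nh^{15s}\exp(-h^{2/5}s/480)=o(1)$, there is a run of the process in which this happens for no test.

Suppose that this run reaches the start of batch $c$. For any test $(X,Z)$ in a tile $\sigma$ of that batch, the number of live edges between $X$ and $Z$ is at least
\[
(1-\gamma)p_c|S|\ge(1-\gamma)^3\,\frac L{d_1}\,d_c\,\frac{|X||Z|}{n_\sigma}\ge d_c\,(|X|+|Z|-n_\sigma).
\]
Here we used~\eqref{eq:test}, \eqref{eq:lists}, \eqref{eq:pc} and $L/d_1\ge1+\frac1{5h}$. By~\eqref{eq:ore}, the required regular subgraphs exist. So the process never halts, and at the end all sets $C_j$ are independent. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $I_1,\dots,I_m$ be independent sets with $|I_i|=a_i$. By passing to parallel copies we may assume that they are disjoint. Let $h_*$ be a sufficiently large absolute constant, and put
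\[
h_0=\lceil\max(h_*,100/\eps)\rceil,\qquad h_{s+1}=h_s^{10},\qquad X_s=h_s^{30},\qquad B_s=h_s^4 .
\]
Note that $\sum_s1/h_s\le2/h_0$. Taking $K=(h_*+101)^{30}$, we have $a_m\ge X_0$.

Divide the columns into \emph{stages}. Stage $0$ is $[X_1]$, and stage $s\ge1$ is the interval $(X_s,X_{s+1}]$. Every row that meets stage $s$ has length at least $X_s$. Let $s(i)$ be the stage in which row $i$ ends. Divide stage $s$ into \emph{blocks} of $h_s^{14}$ consecutive columns.

We shall apply Theorem~\ref{thm:round} once in each stage, and most pieces will be intersections of a row with a block. Three things have to be arranged. A row may have too few squares in its last block; the pieces must be divided into batches; and very long rows make the matroid too large.

\subsection{The ends of the rows}

A block of stage $s$ is \emph{special} if it is the first block of the stage, or if the $\nu$th row from the bottom ends in it for some multiple $\nu$ of $h_s^{15}$. All other blocks are \emph{ordinary}. The same words apply to their columns.

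A row $i$ that ends in an ordinary block is \emph{attached} to the nearest special block $G$ on the left, which lies in the same stage. Its \emph{tail} $J_i$ consists of the columns of $G$ together with the columns that the row meets in its last block. Thus $h_s^{14}\le|J_i|\le2h_s^{14}$, where $s=s(i)$. Fewer than $h_s^{15}$ rows are attached to $G$, so their tails have total size at most $2X_s/h_s$.

A square is \emph{regular} if it lies in an ordinary block other than the last block met by its row. By Lemma~\ref{lem:load}(1), the $\nu$th row from the bottom has length at least $\nu$. So row $i$ meets at most $2+a_i/h_s^{15}$ special blocks of stage $s$. Its number of non-regular squares is therefore at most
\begin{equation}\label{eq:nonreg}
\sum_{s\le s(i)}\Bigl(3h_s^{14}+\frac{a_i}{h_s}\Bigr)\le\sum_{s\le s(i)}\frac{2a_i}{h_s}\le\frac{4a_i}{h_0}.
\end{equation}

For each special block $G$, of stage $s$, choose sets $U_i\subseteq I_i$ with $|U_i|=|J_i|$ for the rows attached to $G$, so that their union $U_G$ is independent. This can be done greedily, since each of these rows has length at least $X_s$. The set $U_i$ is reserved for the tail of row $i$.

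Next fill all squares of special columns that are not in tails. Take these columns one at a time, and in each of them go from the shortest row to the longest. In a square of row $i$ and block $G$, put an unused and unreserved element of $I_i$ that is not spanned by $U_G$ together with the entries already in the column. By Lemma~\ref{lem:load}(1), these span a flat of rank at most $(1-\eps+2/h_0)a_i$. By~\eqref{eq:nonreg}, at least $(1-4/h_0)a_i$ independent elements are available, so the choice is possible. Every special column will now be independent, however the pieces $(U_i,J_i)$ are placed.

Let $I_i'$ be the set of unused and unreserved elements of $I_i$. Its size $a_i'$ is the number of regular squares in row $i$. When the special columns are omitted, the regular squares form a Young diagram $Y^-$. We keep the original names of its columns. By~\eqref{eq:nonreg} and Lemma~\ref{lem:load}(3),
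\[
\rho(Y^-)\le1-\eps+12/h_0 .
\]

\subsection{Distributing the elements among the blocks}

Let $\alpha=1-\eps/2$. The batches in stage $s$ will be the residue classes of the rows modulo $B_s$. We need a single fractional filling that suits all stages.

\begin{claim}\label{cl:batches}
There are doubly stochastic matrices $y_i$, indexed by $I_i'$ and the columns of row $i$ of $Y^-$, such that for every ordinary column $j$ of stage $s$ and every $b$,
\[
B_s\sum_{i\equiv b\ (\mathrm{mod}\ B_s)}y_i(\cdot,j)\in\alpha P .
\]
Here $y_i(\cdot,j)=0$ if row $i$ has no regular square in column $j$.
\end{claim}
\begin{proof}
Let $\xi$ be a uniformly random residue modulo $B_{s(1)}$. Put $w_i^\xi=B_{s(i)}$ if $i\equiv\xi\pmod{B_{s(i)}}$, and $w_i^\xi=0$ otherwise. The rows with $s(i)=s$ are consecutive and have $a_i'\ge X_s/2$. By Lemma~\ref{lem:load}(4), for every $\xi$,
\[
\sum_iw_i^\xi\,t_{p,q}(a_i')\le\Bigl(\rho(Y^-)+\sum_s\frac{4B_s}{X_s}\Bigr)pq\le\alpha pq .
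\]
Lemma~\ref{lem:frac} gives doubly stochastic matrices $y_i^\xi$ with $\sum_iw_i^\xi y_i^\xi(\cdot,j)\in\alpha P$ for all $j$. Let $y_i=\E[w_i^\xi y_i^\xi]$. This matrix is doubly stochastic, since $\E w_i^\xi=1$.

If row $i$ meets stage $s$, then $B_s$ divides $B_{s(i)}$. So the expectation of $w_i^\xi y_i^\xi$ conditioned on $\xi\equiv b\pmod{B_s}$ is $B_sy_i$ if $i\equiv b\pmod{B_s}$, and $0$ otherwise. The claim follows from the convexity of $\alpha P$.
\end{proof}

Averaging over $b$, we also have $\sum_iy_i(\cdot,j)\in P$ for every ordinary column $j$.

For each row $i$, independently, apply Theorem~\ref{thm:gkps} to the bipartite graph between the elements $e\in I_i'$ and the ordinary blocks $Q$, with weights $\sum_{j\in Q}y_i(e,j)$. This partitions $I_i'$ into negatively correlated random sets $I_{i,Q}$ with $\E\one_{I_{i,Q}}=\sum_{j\in Q}y_i(\cdot,j)$. The size of $I_{i,Q}$ is the number of regular squares of row $i$ in $Q$.

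Call row $i$ \emph{active} in stage $s$ if $a_i\le X_{s+3}$. By Lemma~\ref{lem:load}(1), the active rows contain at most $X_{s+3}^2=h_s^{60000}\le\exp(h_s^{1/3})$ elements.

\begin{claim}\label{cl:blocks}
The sets $I_{i,Q}$ can be chosen so that the following hold for every $s$, all sums being over the rows active in stage $s$.
\begin{enumerate}[(1)]
\item For every ordinary block $Q$ of stage $s$ and every $b$,
\[
h_s^{-10}\sum_{i\equiv b\ (\mathrm{mod}\ B_s)}\one_{I_{i,Q}}\in(\alpha+1/h_s)P .
\]
\item For every ordinary block $Q$ of stage at most $s-2$, \ $h_s^{-4}\sum_i\one_{I_{i,Q}}\in2P$.
\end{enumerate}
\end{claim}
\begin{proof}
In (1), $h_s^{-10}=B_s/|Q|$, so the expectation lies in $\alpha P$ by Claim~\ref{cl:batches}. In (2), $|Q|\le X_{s-1}=h_s^3$, so the expectation lies in $P$. Apply Lemma~\ref{lem:sample} to the restriction of the matroid to the active rows. Each condition fails with probability at most $2\exp(-h_s^4/4)$. There are at most $B_sX_{s+1}=h_s^{304}$ conditions for a given $s$, so the total probability of failure is less than $1$.
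\end{proof}

Fix such sets, and write the elements of $I_{i,Q}$ provisionally in the regular squares of row $i$ in $Q$, in any order. We call this the \emph{initial} position. Let $S_s$ be the set of elements that belong to rows active in stage $s$ and initially lie in regular squares of stages at most $s-2$. These stages contain at most $h_s^3$ blocks, so Claim~\ref{cl:blocks}(2) gives
\begin{equation}\label{eq:spare}
\one_{S_s}\in2h_s^7P .
\end{equation}

\subsection{Completing the filling}

We make the columns independent one stage at a time, from left to right. We maintain the following property.
\begin{quote}
$(*)$ If stage $s$ has not yet been treated, then each regular square in it holds either its initial element, or an element that initially lay in a stage at most $s-2$.
\end{quote}
Suppose that all stages before $s$ have been treated, and write $h=h_s$.

\medskip\noindent\textbf{Active rows.}
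For each active row $i$ and each block $Q$ of stage $s$ in which it has regular squares, form the piece $(I,Q)$, where $I$ is the current content of these squares. By $(*)$, $I\subseteq I_{i,Q}\cup S_s$. Add the pieces $(U_i,J_i)$ of the tails in stage $s$. Put the pieces of row $i$ in batch $i$ modulo $B_s=h^4$.

All tails containing a given column belong to rows attached to the same special block, so the union of their sets $U_i$ is independent. Together with Claim~\ref{cl:blocks}(1) and~\eqref{eq:spare}, this shows that the vector in~\eqref{eq:batch} lies in
\[
\Bigl(\alpha+\frac1h+\frac2{h^3}+\frac1{h^{10}}\Bigr)P\subseteq\Bigl(1-\frac1h\Bigr)P .
\]
Place all these pieces by Theorem~\ref{thm:round}, applied to the restriction of the matroid to the active rows. The special columns of stage $s$ are now complete and independent. In each ordinary column of stage $s$, the entries of the active rows are independent, and we fix them.

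\medskip\noindent\textbf{The other rows.}
These are longer than all active rows, and each of them has a regular square in every ordinary column of stage $s$. Take these columns $j$ one at a time, and in each of them go through the non-active rows from the shortest to the longest.

When row $i$ is reached, at most $(1-\eps)a_i$ entries of column $j$ have been fixed, by Lemma~\ref{lem:load}(1). Since $a_i>X_{s+3}\ge h_0X_{s+2}$, the number of regular squares of row $i$ in stages at least $s+2$ is at least
\[
(1-4/h_0)a_i-X_{s+2}\ge(1-5/h_0)a_i>(1-\eps)a_i .
\]
Their entries are independent, so one of them is not spanned by the fixed entries of column $j$. Exchange it with the entry of square $(i,j)$, and fix it there. The element that leaves $(i,j)$ initially lay in a stage at most $s$, and it moves to a stage at least $s+2$. So $(*)$ is preserved.

\medskip
All columns of stage $s$ are now independent, and they are not changed again. Elements are only ever moved within their own rows. After the last stage we therefore have the required filling. \qed

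\section{Arbitrary wide diagrams and some questions}\label{sec:questions}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:wide}, $\rho(Y)\le1$. We take $K'$ large in terms of $K$.

(1) Let $k=\lceil|Y|^{1/61}\rceil+1$ and $x=K(2k)^{30}$. Delete the rows shorter than $x$. By Lemma~\ref{lem:load}(1), they contain at most $x^2$ squares. Among the remaining rows, delete a residue class modulo $k$ containing at most $|Y|/k$ squares. By Lemma~\ref{lem:load}(4), what is left has load at most $1-\frac1k+\frac2x\le1-\frac1{2k}$, so Theorem~\ref{thm:main} applies to it. We deleted $O(|Y|^{60/61})$ squares.

(2) Lengthening every row by $1$ preserves wideness~\cite[Section~3]{chow}, so the lengths $a_i+k$ have load at most $1$. By Lemma~\ref{lem:load}(2) and~(3), the lengths $\lfloor(1+\eps)(a_i+k)\rfloor$ have load at most $(1+3/k)/(1+\eps)\le1-\eps/4$. They are all at least $k$, so Theorem~\ref{thm:main} applies.

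(3) Each row is repeated $u$ times and stretched by the factor $v$. The load is therefore at most $u/v\le1-K'v^{-1/30}$, and all rows have length at least $v$. Again Theorem~\ref{thm:main} applies.
\end{proof}

The next question asks for an additive form of Corollary~\ref{cor:main}(2). The WPC is the assertion that $k=0$ works.

\begin{question}
Is there a constant $k$ such that lengthening every row of a wide diagram by $k$ always gives a matroidally Latin diagram?
\end{question}

In Section~\ref{sec:frac}, the fractional problem for an arbitrary matroid was reduced to the problem for symbols. Theorem~\ref{thm:main} shows that, away from load $1$ and from short rows, the matroid causes no integral obstruction either. It would be interesting to know whether all the remaining difficulty is present in the two classical special cases.

\begin{question}
Do Rota's basis conjecture and the WPC for free matroids together imply Conjecture~\ref{conj:wpc}?
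\end{question}

\end{document}
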